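# On Character Rings of Reductive Groups when $q$ is not a Prime Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Palcoux and Ren showed that the character table of $\mathrm{PSL}_2(q)$ still defines a fusion ring when $q\geqslant 2$ is an arbitrary integer. We construct such a ring for every root datum and every large integer $q$ prime to the order of the Weyl group. This gives infinitely many simple integral fusion rings of each Lie type which do not come from groups. For general linear and unitary groups we remove the coprimality condition.

We fix a root datum together with an automorphism of finite order preserving a base. We call this pair $\mathbb G$ and denote its Weyl group by $W$. For each prime $p$ it determines a connected reductive group $\mathbf G$ over $\mathbb F_p$ with Frobenius endomorphism $F$. The fixed points of an $F$-stable subgroup $\mathbf H$ are denoted by $H$. The words *bounded* and *fixed* mean "in terms of $\mathbb G$ alone", and $p$ always exceeds a suitable fixed bound. A *$W$-number* is a divisor of a power of $|W|$, and $\mathcal A$ is the ring of all algebraic integers with $|W|$ inverted.

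## 1. Introduction

The known character tables of finite reductive groups are given by formulas in $q$, and these formulas remain meaningful when there is no field with $q$ elements. One may ask whether the rows of such a table still multiply like characters. More precisely, one asks whether they are the basis of a *fusion ring*. This is a ring with a finite $\mathbb Z$-basis containing $1$, with non-negative structure constants, and with an anti-involution $*$ permuting the basis such that the coefficient of $1$ in $xy^*$ is $\delta_{x,y}$. A fusion ring is *integral* if the Frobenius–Perron dimensions of its basis elements are integers. It is *simple* if it has no proper non-trivial fusion subring.

Interest in simple integral fusion rings comes from the question of Etingof, Nikshych and Ostrik [ENO11] whether every integral fusion category is weakly group-theoretical. The first infinite family not arising from groups was the following.

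**Theorem 1.1** (Liu–Palcoux–Ren, [LPR23]). *For every integer $q\geqslant 2$ the generic character table of $\mathrm{PSL}_2(q)$ is the character table of an integral fusion ring. If $q$ is not a prime power then this ring is simple and is not the character ring of a finite group.*

This raises the problem of interpolating the other families of Lie type, for which we know of no earlier general result. Schopieray [Sch26] has studied a different specialisation, at real quadratic units, and obtained modular data in relative rank one. The proof of Theorem 1.1 is a calculation of all the fusion rules. This is not possible in general, since for most types no generic character table has been written down.

Our main result, Theorem 4.1, attaches to every $\mathbb G$ and every integer $q>1$ prime to $|W|$ a table with the degrees and centraliser orders expected of a group "$\mathbb G(q)$". Its rows always span a ring, and this is a fusion ring for all but finitely many $q$.

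In Sections 2 and 3 we show that the character values of $G$ are built from a fixed finite set of polynomials. We do not compute the coefficients which occur. It is enough to bound them and to control their denominators, which we do using generalised Gelfand–Graev representations (GGGRs). Integrality properties of GGGRs were used to constrain unknown constants by Geck [Gec99] and Taylor [Tay13]. In Section 4 we approximate $q$ by a prime $p$ and transport part of the character table of $G$ from $p$ to $q$. That local structure depends on $q$ only through congruences is familiar from modular representation theory, see for instance [BMO12]. In Section 5 we obtain simple fusion rings. Finally, in Section 6 we treat $\mathrm{GL}_n$ and $\mathrm{GU}_n$ for arbitrary integers $q$ and list what remains open.

## 2. Unipotently Supported Class Functions

Let $\mathcal H$ be the set of groups $C_{\mathbf G}(s)^\circ$ with $s\in G$ semisimple. We use the following standard facts without further comment.

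There are boundedly many $G$-orbits of pairs $(\mathbf H,u)$ with $\mathbf H\in\mathcal H$ and $u\in H$ unipotent. As $p$ varies, the groups $\mathbf H$ and their $F$-stable Levi subgroups $\mathbf M$ have only finitely many twisted root data. The orders of
$$N_{\mathbf G}(\mathbf M)/\mathbf M,\qquad Z(\mathbf M)/Z(\mathbf M)^\circ,\qquad A_{\mathbf M}(u):=C_{\mathbf M}(u)/C_{\mathbf M}(u)^\circ$$
are bounded $W$-numbers. If $\mathbf K\leqslant\mathbf G$ is closed, connected and $F$-stable then $|K|=f(p)$, where $f$ is an *order polynomial*. By this we mean a product of a power of $t$ and cyclotomic polynomials $\Phi_d(t)$, of total degree at most $\dim\mathbf G$.

Let $\mathbf H\in\mathcal H$. A *cuspidal datum* $(\mathbf M,\iota)$ consists of an $F$-stable Levi subgroup $\mathbf M$ of $\mathbf H$ and an $F$-stable cuspidal pair $\iota$ of $\mathbf M$, in the sense of the generalised Springer correspondence. Let $\mathcal O$ be the unipotent class underlying $\iota$. We choose the characteristic function $Y_\iota$ so that its values on $\mathcal O^F$ are character values of the finite group $A_{\mathbf M}(u)\rtimes\langle F\rangle$, where $u\in\mathcal O^F$. We put
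$$S=(Z(\mathbf M)^\circ)^F,\qquad \tilde Y_\iota=p^{(\dim\mathbf M-\dim\mathcal O-\dim Z(\mathbf M))/2}\,Y_\iota,\qquad Q_\iota=R_{\mathbf M}^{\mathbf H}(\tilde Y_\iota),$$
where $R$ is Lusztig induction. The $Q_\iota$ are the generalised Green functions.

As $p$ is large we have the following results of Lusztig, see [Lus86, §24], [Lus90, Theorem 1.14] and [Lus92, §7]. They are collected in [DLM03, §§3 and 6].

- **(G1)** As $(\mathbf M,\iota)$ runs over the $H$-classes of cuspidal data, the $Q_\iota$ form an orthogonal basis of the space of unipotently supported class functions of $H$. We have $\langle\tilde Y_\iota,\tilde Y_\iota\rangle=1/|S|$ and $\langle Q_\iota,Q_\iota\rangle=|N_H(\mathbf M):M|/|S|$.
- **(G2)** Every value of $Q_\iota$ is $f(\sqrt p)$ for some $f$ in a fixed finite subset of $\mathcal A[t]$.
- **(G3)** Let $u_1,\dots,u_d$ represent the $M$-classes in $\mathcal O^F$ and let $\gamma_{u_r}$ be the characters of the corresponding GGGRs of $M$. There is a fourth root of unity $\zeta$ such that
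$$\sum_{r=1}^d|A_{\mathbf M}(u_r):A_{\mathbf M}(u_r)^F|\,Y_\iota(u_r)\,\gamma_{u_r}=\zeta\,|A_{\mathbf M}(u)|\,|S|\,\tilde Y_\iota.$$

Statement (G2) comes from the Lusztig–Shoji algorithm. The functions $Y_\kappa$ used there are normalised only up to roots of unity. These have bounded order because $R_{\mathbf M}^{\mathbf H}$ is defined over $\mathbb Q$, which places them in a fixed cyclotomic field. Statement (G3) is Lusztig's formula for GGGRs in the case of a block consisting of one cuspidal pair.

We say a family of numbers has *bounded level* if it lies in $|W|^{-c}\mathbb Z[\xi]$, where $c$ is bounded and $\xi$ is a root of unity of bounded order. Such a family lies in a fixed finite set if all Galois conjugates of its members are bounded.

**Lemma 2.1.** *The numbers $|S|\langle\psi,Q_\iota\rangle$, with $\psi$ a virtual character of $H$, have bounded level.*

*Proof.* By adjunction such a number equals $\langle{}^*R_{\mathbf M}^{\mathbf H}\psi,|S|\tilde Y_\iota\rangle$. Now apply (G3), noting that each $\langle{}^*R_{\mathbf M}^{\mathbf H}\psi,\gamma_{u_r}\rangle$ is an integer. ∎

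## 3. Character Values

Let $s\in G$ be semisimple and $\mathbf H=C_{\mathbf G}(s)^\circ$. For a class function $\chi$ of $G$ let $d_s\chi$ be the unipotently supported function $u\mapsto\chi(su)$ on $H$. If $\mathbf L$ is an $F$-stable Levi subgroup of $\mathbf G$ containing $s$ then the character formula [DM91, Proposition 12.2] gives
$$d_s\circ{}^*R_{\mathbf L}^{\mathbf G}={}^*R_{C_{\mathbf L}(s)^\circ}^{\mathbf H}\circ d_s.\tag{3.1}$$

The Mackey formula [BM11] writes ${}^*R_{\mathbf L}^{\mathbf G}R_{\mathbf L}^{\mathbf G}$ as a bounded sum of composites of conjugations and Lusztig functors of $\mathbf L$. By induction on $\dim\mathbf G$ the operator norm of ${}^*R_{\mathbf L}^{\mathbf G}$ is therefore bounded. Hence:

**(3.2)** If $\chi\in\operatorname{Irr}(G)$ then ${}^*R_{\mathbf L}^{\mathbf G}\chi$ is a sum of boundedly many terms $\pm\psi$ with $\psi\in\operatorname{Irr}(L)$.

**Lemma 3.1.** *Let $\mathbf M$ be an $F$-stable Levi subgroup of $\mathbf H$ and $S=(Z(\mathbf M)^\circ)^F$. Let $Y$ be a unipotently supported class function of $M$ with $\langle Y,Y\rangle=1/|S|$. Then $|S|\langle d_s\chi,R_{\mathbf M}^{\mathbf H}Y\rangle$ is bounded for $\chi\in\operatorname{Irr}(G)$.*

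*Proof.* Put $\mathbf L=C_{\mathbf G}(Z(\mathbf M)^\circ)$, so that $C_{\mathbf L}(s)^\circ=\mathbf M$ and $S$ is central in $L$. By (3.1), (3.2) and the Cauchy–Schwarz inequality it suffices to bound $|S|\langle d_s\psi,d_s\psi\rangle_M$ for $\psi\in\operatorname{Irr}(L)$.

For $z\in S$ we have $|\psi(zsu)|=|\psi(su)|$. So the elements of $L$ whose semisimple part is conjugate to $zs$ contribute
$$\langle d_s\psi,d_s\psi\rangle_M/|C_L(s):M|$$
to $\langle\psi,\psi\rangle=1$. If $zs$ and $z's$ are conjugate then $z^{-1}z'$ lies in $Z(\mathbf L)\cap[\mathbf L,\mathbf L]$, which has bounded order. Thus the elements $zs$ meet at least a fixed positive multiple of $|S|$ classes, and the claim follows. ∎

For $\mathbf H\in\mathcal H$ we write $Z_{\mathbf H}=Z(\mathbf H)^F$ and $Z_{\mathbf H}^{\rm reg}=\{s\in Z_{\mathbf H}\mid C_{\mathbf G}(s)^\circ=\mathbf H\}$. We denote by $\mathcal E(G,a)$ the rational Lusztig series of a semisimple element $a$ of the dual group.

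**Proposition 3.2.** *There is a fixed finite set $\mathcal P\subset\mathcal A[t]$ with the following property. Let $\chi\in\mathcal E(G,a)$ and $\mathbf H\in\mathcal H$. Then there are a bounded number of linear characters $\omega$ of $Z_{\mathbf H}$, and polynomials $f_{\omega,u}\in\mathcal P$, such that*
$$\chi(su)=\sum_\omega\omega(s)f_{\omega,u}(\sqrt p)\tag{3.3}$$
*for all $s\in Z_{\mathbf H}^{\rm reg}$ and all unipotent $u\in H$. Every prime dividing the order of some $\omega$ divides $|W|$ or the order of $a$.*

*Proof.* Assume first that $Z(\mathbf H)^\circ=Z(\mathbf G)^\circ$ and let $Z_0$ be the group of fixed points of this torus. The index $|Z_{\mathbf H}:Z_0|$ is a bounded $W$-number, and $Z_{\mathbf H}^{\rm reg}$ is a union of cosets of $Z_0$. The character $\chi$ lies over a linear character of $Z_0$ whose order divides that of $a$. Let $\omega$ run over the extensions of this character to $Z_{\mathbf H}$ and put
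$$\varphi_\omega=\frac1{|Z_{\mathbf H}|}\sum_{s\in Z_{\mathbf H}^{\rm reg}}\overline{\omega(s)}\,d_s\chi.$$
Fourier inversion gives $d_s\chi=\sum_\omega\omega(s)\varphi_\omega$ for $s\in Z_{\mathbf H}^{\rm reg}$. By (G1) and (G2) we need only show that the numbers $c=|S|\langle\varphi_\omega,Q_\iota\rangle$ lie in a fixed finite set.

Write $\chi|_H=\sum_{\omega'}\chi_{\omega'}$ according to the action of $Z_{\mathbf H}$. On unipotent elements we have
$$\varphi_\omega=\sum_{\omega'}\Bigg(\frac1{|Z_{\mathbf H}:Z_0|}\sum_{s\in Z_{\mathbf H}^{\rm reg}/Z_0}(\overline\omega\omega')(s)\Bigg)\chi_{\omega'}.$$
The coefficients have bounded level, so the numbers $c$ have bounded level by Lemma 2.1. They are bounded by Lemma 3.1. A Galois conjugate of $c$ is given by the same expression with $\chi$, $\omega$ and $\tilde Y_\iota$ replaced by their conjugates. This does not change the norm of $\tilde Y_\iota$, so Lemma 3.1 bounds every conjugate of $c$. This settles the first case.

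In general put $\mathbf L=C_{\mathbf G}(Z(\mathbf H)^\circ)$. Then $\mathbf H\leqslant\mathbf L$ and $Z(\mathbf H)^\circ=Z(\mathbf L)^\circ$. By (3.1) we have $\chi(su)=({}^*R_{\mathbf L}^{\mathbf G}\chi)(su)$ for $s\in Z_{\mathbf H}^{\rm reg}$. The constituents of ${}^*R_{\mathbf L}^{\mathbf G}\chi$ lie in series labelled by conjugates of $a$. The result follows from (3.2) and the first case applied to $\mathbf L$. ∎

Recall also that $\chi(1)=D_\chi(p)$, where the degree polynomial $D_\chi$ belongs to a fixed finite set and $n_\chi D_\chi$ is an order polynomial for some positive integer $n_\chi$, see [GM20, §2.3].

## 4. The Main Result

Let $q>1$ be an integer prime to $|W|$. Let $m$ be the product of $|W|$ and all $\Phi_d(q)$ with $\deg\Phi_d\leqslant\dim\mathbf G$, and let $\pi$ be the set of primes dividing $m$. As $m$ is prime to $q$, Dirichlet's theorem gives arbitrarily large primes
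$$p\equiv q\pmod{m^e}$$
for each $e\geqslant2$. We fix such a prime, with $e$ and $p$ sufficiently large in terms of $\mathbb G$ and $q$. The finitely many conditions imposed on them will appear below.

For the integers $d$ just considered, $\Phi_d(p)/\Phi_d(q)$ is an integer congruent to $1$ modulo $m$. Hence $\Phi_d(q)$ is the $\pi$-part of $\Phi_d(p)$. For a positive integer $k$ with $\pi$-part $k_\pi$ and $p$-part $p^v$ we put $k^{[q]}=k_\pi q^v$. This operation is multiplicative, and
$$(c\,f(p))^{[q]}=c\,f(q)\tag{4.1}$$
whenever $c$ is a $W$-number and $f$ is an order polynomial. In particular $|G|^{[q]}=|\mathbb G|(q)$, the value at $q$ of the order polynomial of $\mathbb G$.

Let $\mathcal X$ be the union of the series $\mathcal E(G,a)$ with $a$ a $\pi$-element. Let $\mathcal C$ be the set of conjugacy classes of $G$ whose semisimple parts are $\pi$-elements. We give the space of functions on $\mathcal C$ the inner product
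$$\langle\alpha,\beta\rangle_q=\sum_{g\in\mathcal C}\frac{\alpha(g)\overline{\beta(g)}}{|C_G(g)|^{[q]}}.$$

If $su$ represents a class in $\mathcal C$ then the order of $s$ divides $|\mathbb G|(q)$. So the polynomials $\sum_\omega\omega(s)f_{\omega,u}$ in (3.3) lie in a finite set $\mathcal F\subset\overline{\mathbb Q}[t]$ which depends on $q$ but not on $p$. We enlarge $\mathcal F$ so that it contains $1$ and all $D_\chi(t^2)$. We also make it stable under complex conjugation and under multiplication by roots of unity of order dividing $|\mathbb G|(q)$.

As $p$ is large, evaluation at $\sqrt p$ is injective on $\mathcal F$. For $\chi\in\mathcal X$ and $g\in\mathcal C$ there is thus a unique $V_{\chi,g}\in\mathcal F$ with $\chi(g)=V_{\chi,g}(\sqrt p)$, and we define
$$\chi^{[q]}(g)=V_{\chi,g}(\sqrt q).$$
By uniqueness $1^{[q]}=1$ and $\chi^{[q]}(1)=D_\chi(q)$, and the map $\chi\mapsto\chi^{[q]}$ commutes with complex conjugation.

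**Remark.** The $\pi$-parts of the maximal tori of $G$ are the groups obtained by writing $q$ for $p$ in their usual presentations. Moreover any further finite set of polynomials may be included in $\mathcal F$ before $p$ is chosen. So when a generic character table is known on a congruence class containing $q$, we may take $p$ in that class (if it contains infinitely many primes), and the $\chi^{[q]}$ are then the rows of that table evaluated at $q$.

**Theorem 4.1.** *Let $q>1$ be an integer prime to $|W|$.*

1. *The functions $\chi^{[q]}$, with $\chi\in\mathcal X$, form an orthonormal basis of the space of functions on $\mathcal C$.*
2. *Their $\mathbb Z$-span $\mathcal R_q$ is a ring under pointwise multiplication.*
3. *There is a number $q_0$, depending only on $\mathbb G$, such that $\mathcal R_q$ is an integral fusion ring with this basis if $q>q_0$. The Frobenius–Perron dimension of $\chi^{[q]}$ is $D_\chi(q)$ and that of $\mathcal R_q$ is $|\mathbb G|(q)$.*

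We deduce this from the following proposition, whose proof is given afterwards. It is essential that the finite set occurring there does not depend on $q$.

**Proposition 4.2.** *There is a fixed finite set $\mathcal N\subset\mathbb Z[1/|W|][t]$, each non-zero member of which has positive leading coefficient, such that for all $\chi_1,\chi_2,\chi_3\in\mathcal X$ some $A\in\mathcal N$ satisfies*
$$\langle\chi_1\chi_2\chi_3,1\rangle_G=A(p)\qquad\text{and}\qquad\langle\chi_1^{[q]}\chi_2^{[q]}\chi_3^{[q]},1\rangle_q=A(q).$$

*Proof of Theorem 4.1.* Apply the proposition to $\chi,\overline\psi,1$. Then $A(p)=\delta_{\chi,\psi}$. As $\mathcal N$ is finite and $p$ is large, $A$ is constant. So the $\chi^{[q]}$ are orthonormal.

To prove (1) it remains to show that $|\mathcal C|\leqslant|\mathcal X|$, for which we use an argument of Geck and Hiss [GH91]. Let $\chi\in\mathcal E(G,a)$ be arbitrary and write $a=a_\pi b$, where $b$ is the $\pi'$-part of $a$. The order of $b$ is prime to $|W|$, so its centraliser in the dual group is a Levi subgroup, which contains the centraliser of $a$. Let $\mathbf L\leqslant\mathbf G$ be dual to it. By [DM91, 13.25 and 13.30] we have $\chi=\pm R_{\mathbf L}^{\mathbf G}(\hat b\psi)$, where $\psi\in\mathcal E(L,a_\pi)$ and $\hat b$ is a linear character of order prime to $mp$.

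The character formula shows that $\chi$ agrees on $\mathcal C$ with $\pm R_{\mathbf L}^{\mathbf G}(\psi)$, which is a combination of elements of $\mathcal X$. Hence the restrictions of the elements of $\mathcal X$ span the space of functions on $\mathcal C$. This proves (1).

By (1) the structure constants are the numbers $A(q)$. We may assume that $m^eA\in\mathbb Z[t]$ for all $A\in\mathcal N$. Then $A(q)-A(p)\in\mathbb Z$, and $A(p)$ is an integer, which proves (2).

Choose $q_0$ larger than every real root of every non-zero $A\in\mathcal N$. For $q>q_0$ the structure constants are non-negative, and complex conjugation is the required involution. Evaluation at $1$ is a ring homomorphism which is positive on the basis, so it is the Frobenius–Perron dimension. Its values $D_\chi(q)$ are rational and are algebraic integers, hence they are integers. Finally (1) gives the column orthogonality relations
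$$\sum_{\chi\in\mathcal X}\chi^{[q]}(g)\overline{\chi^{[q]}(h)}=\delta_{g,h}\,|C_G(g)|^{[q]}\qquad(g,h\in\mathcal C),\tag{4.2}$$
and we take $g=h=1$. ∎

*Proof of Proposition 4.2.* Let $(\mathbf H,u)$ run over representatives of the $G$-orbits of pairs with $\mathbf H\in\mathcal H$ and $u\in H$ unipotent, and let $N_{\mathbf H,u}$ be the stabiliser of the pair in $G$. This group contains $(C_{\mathbf H}(u)^\circ)^F$ with index a bounded $W$-number. So $|N_{\mathbf H,u}|=n_{\mathbf H,u}(p)$, where $n_{\mathbf H,u}$ is a bounded $W$-number times an order polynomial.

The conjugacy classes of $G$ correspond to the orbits of the groups $N_{\mathbf H,u}$ on the sets $Z_{\mathbf H}^{\rm reg}$, the stabiliser of $s$ being $C_G(su)$. The length of each orbit is a $W$-number, so it is unchanged by the operation $[q]$. Using (4.1) we obtain
$$\langle\chi_1\chi_2\chi_3,1\rangle_G=\sum_{(\mathbf H,u)}\frac1{n_{\mathbf H,u}(p)}\sum_{s\in Z_{\mathbf H}^{\rm reg}}\ \prod_{i=1}^3\chi_i(su),\tag{4.3}$$
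$$\langle\chi_1^{[q]}\chi_2^{[q]}\chi_3^{[q]},1\rangle_q=\sum_{(\mathbf H,u)}\frac1{n_{\mathbf H,u}(q)}\sum_{\substack{s\in Z_{\mathbf H}^{\rm reg}\\ s\text{ a }\pi\text{-element}}}\prod_{i=1}^3\chi_i^{[q]}(su).\tag{4.4}$$
Substitute (3.3) in (4.3), and the same expression with $\sqrt q$ for $\sqrt p$ in (4.4). We are left with sums over $s$ of linear characters $\omega=\omega_1\omega_2\omega_3$ of $Z_{\mathbf H}$. As $\chi_i\in\mathcal X$, the order of $\omega$ is a $\pi$-number.

The group $Z_{\mathbf H}$ is the disjoint union of the sets $Z_{\mathbf H'}^{\rm reg}$ with $\mathbf H\leqslant\mathbf H'\in\mathcal H$, and there are boundedly many such $\mathbf H'$. By Möbius inversion the indicator function of $Z_{\mathbf H}^{\rm reg}$ is a combination, with bounded integer coefficients, of the indicator functions of the subgroups $Z_{\mathbf H'}$.

We have $|Z_{\mathbf H'}|=z(p)$, where $z$ is a bounded $W$-number times the order polynomial of a torus. If $\omega$ is trivial on $Z_{\mathbf H'}$ then its sum over this group is $z(p)$, and its sum over the $\pi$-elements is $z(q)$. If $\omega$ is non-trivial on $Z_{\mathbf H'}$ then it is non-trivial on the subgroup of $\pi$-elements, and both sums vanish.

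It follows that (4.3) and (4.4) are the values at $\sqrt p$ and $\sqrt q$ of one rational function $P$. This function is a combination, with bounded integer coefficients, of boundedly many terms
$$\frac{f_1(t)f_2(t)f_3(t)\,z(t^2)}{n_{\mathbf H,u}(t^2)}\qquad(f_i\in\mathcal P).$$
So $P$ belongs to a fixed finite subset of $K(t)$, for a fixed number field $K$. Moreover $P$ is the quotient of an element of $\mathcal A[t]$ by a monic polynomial in $\mathbb Z[t]$.

Remove from this finite set every $P$ for which $P(\sqrt r)$ is a non-negative integer for only finitely many primes $r$. As $p$ is large, the functions arising from (4.3) are not removed. Write a remaining function as $P(t)=A(t^2)+tB(t^2)$ with $A,B\in K(t)$. Since $\sqrt r\notin K$ for almost all primes $r$, the function $B$ has infinitely many zeros, so $B=0$.

Thus $A$ takes non-negative integer values at infinitely many positive integers. It follows that $A\in\mathbb Q[t]$, and that $A$ is zero or has positive leading coefficient. Division by a monic polynomial introduces no denominators, so the coefficients of $A$ lie in $\mathcal A\cap\mathbb Q=\mathbb Z[1/|W|]$. ∎

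## 5. Simple Fusion Rings

We keep the notation of Section 4. We first note that $\mathcal R_q$ has the Isaacs property, that is, its central characters are integral. This is one of the tests applied to the rings of Theorem 1.1 in [LPR23].

**Proposition 5.1.** *For $\chi\in\mathcal X$ and $g\in\mathcal C$ the number $|G:C_G(g)|^{[q]}\chi^{[q]}(g)/\chi^{[q]}(1)$ is an algebraic integer.*

*Proof.* This number is $U(\sqrt q)$ for a rational function $U$ such that $U(\sqrt p)=|G:C_G(g)|\chi(g)/\chi(1)$, which is an algebraic integer. The function $U$ is the quotient of an element of $\mathcal A[t]$ by a monic polynomial in $\mathbb Z[t]$. It lies in a finite subset of $K(t)$, where the subset and the number field $K$ do not depend on $p$.

As in the last proof we may assume that $U(\sqrt r)$ is integral for infinitely many primes $r$ with $\sqrt r\notin K$, among them $p$. Then its conjugate $U(-\sqrt r)$ is integral too. Write
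$$U(t)+U(-t)=A(t^2),\qquad U(t)U(-t)=B(t^2).$$
The functions $A$ and $B$ take integral values at infinitely many integers, so they are polynomials, and they lie in $\mathcal A[t]$. As $e$ is large, $A(q)$ and $B(q)$ differ from $A(p)$ and $B(p)$ by algebraic integers. Now $U(\sqrt q)$ is a root of $x^2-A(q)x+B(q)$. ∎

Assume now that $\mathbf G$ is simple and simply connected, and put $Z=Z(G)$. This is a $\pi$-group, so it acts on $\mathcal C$ by multiplication. By the uniqueness of $V_{\chi,g}$, the function $\chi^{[q]}$ transforms under $Z$ by the central character of $\chi$. Let $\mathcal S_q$ be the span of those $\chi^{[q]}$ for which $\chi$ is trivial on $Z$. It is the subring of $Z$-invariant functions in $\mathcal R_q$, and its homomorphisms to $\mathbb C$ are the evaluations at the $Z$-orbits on $\mathcal C$. By (4.2) we have
$$\sum_{\chi^{[q]}\in\mathcal S_q}|\chi^{[q]}(g)|^2=\frac{|C_G(g)|^{[q]}}{|Z:\operatorname{Stab}_Z(g)|}.\tag{5.1}$$

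**Theorem 5.2.** *For all but finitely many integers $q>1$ prime to $|W|$, the ring $\mathcal S_q$ is a simple integral fusion ring of dimension $|\mathbb G|(q)/|Z|$. If moreover $q$ is not a prime power then $\mathcal S_q$ is not isomorphic, as a fusion ring, to the character ring of a finite group.*

*Proof.* The dimension is given by (5.1). By Gluck's theorem [Glu93] there is a constant $c<1$ such that $|\chi(g)|\leqslant c\chi(1)$ for all $1\neq\chi\in\operatorname{Irr}(G)$ and $g\notin Z$. As $\mathcal F$ is finite and $p$ is large, it follows for $1\neq\chi\in\mathcal X$ and non-central $g\in\mathcal C$ that
$$\lim_{t\to\infty}|V_{\chi,g}(t)|/D_\chi(t^2)\leqslant c.$$
By Proposition 3.2 the degree and the absolute values of the coefficients of $V_{\chi,g}$ are bounded independently of $q$. Hence $|\chi^{[q]}(g)|<\chi^{[q]}(1)$ once $q$ exceeds a fixed bound.

So if $1\neq\chi^{[q]}\in\mathcal S_q$ then the indicator function of $Z$ is a polynomial in $\chi^{[q]}$. Every basis element of $\mathcal S_q$ has non-zero inner product with this function, so it occurs in some power of $\chi^{[q]}$. Thus $\mathcal S_q$ is simple.

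Suppose $\mathcal S_q$ is the character ring of a finite group $\Gamma$. Then (5.1) gives the centraliser orders of $\Gamma$. Let $\ell$ be a prime dividing $q$, so that $\ell\notin\pi$. Choose an element of order $\ell$ in the centre of a Sylow $\ell$-subgroup of $\Gamma$. By (5.1) it corresponds to a non-central class $g\in\mathcal C$ with $|C_G(g)|_p=|G|_p$.

The centraliser of a Sylow $p$-subgroup of $G$ is the product of $Z$ and the highest root subgroup, see [GLS98, §§3.1 and 3.3]. So we may take $g$ to be a non-trivial element of that root subgroup. Diagonal automorphisms permute these elements transitively, and they induce automorphisms of the character table of $\mathcal S_q$. By Higman's theorem [Isa76, Theorem 8.21] the character table of $\Gamma$ determines the primes dividing the order of each element. Therefore $q$ has only one prime divisor. ∎

## 6. The General Linear and Unitary Groups

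Here the generic table is known, so no auxiliary prime is needed to define it. Let $q$ be any integer with $|q|\geqslant2$, and let $\eta$ be its sign. Negative values of $q$ will correspond to unitary groups.

For $w\in\mathfrak S_n$ put
$$T_w=\{x\in(\mathbb Q/\mathbb Z)^n\mid x_{w(i)}=qx_i\text{ for all }i\}.$$
Given $a\in T_{w^{-1}}$ with a lift $\tilde a\in\mathbb Q^n$, put $\xi_i=q\tilde a_i-\tilde a_{w^{-1}(i)}\in\mathbb Z$ and $\theta_a(x)=\exp(2\pi\sqrt{-1}\sum_i\xi_ix_i)$. Then $a\mapsto\theta_a$ is an isomorphism $T_{w^{-1}}\to\operatorname{Irr}(T_w)$.

A *class* $\lambda$ assigns a partition $\lambda(f)$ to each cycle $f$ of multiplication by $q$ on $\mathbb Q/\mathbb Z$, subject to $\sum_f|f||\lambda(f)|=n$. We take its centraliser order to be $\prod_f|a_{\lambda(f)}(q^{|f|})|$, where $a_\mu(t)$ is the centraliser order of the unipotent class $\mu$ of a general linear group. This defines an inner product on functions of classes.

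With $Q^\mu_\rho$ the Green polynomials of [Mac95, III.7], put
$$R_w(a)(\lambda)=\sum_x\theta_a(x)\prod_fQ^{\lambda(f)}_{\rho_f(x)}(q^{|f|}).$$
Here $x$ runs over the elements of $T_w$ in which each member of each $f$ occurs $|\lambda(f)|$ times, and $\rho_f(x)$ is the cycle type of $w^{|f|}$ on the positions of one member of $f$.

Suppose $C_a=\{w\mid a\in T_{w^{-1}}\}$ is non-empty, so that it is a coset of the stabiliser $W_a$ of $a$. Each $C_a$-invariant $\varphi\in\operatorname{Irr}(W_a)$ has an integer-valued extension $\tilde\varphi$ to $\langle C_a\rangle$. We put
$$\chi_{a,\varphi}=\pm\frac1{|W_a|}\sum_{w\in C_a}\tilde\varphi(w)R_w(a).\tag{6.1}$$
The sign is chosen to make the degree positive, and it depends on $q$ only through $\eta$. Up to conjugacy there are as many pairs $(a,\varphi)$ as classes. If $|q|$ is a prime power then (6.1) gives the irreducible characters of $\mathrm{GL}_n(q)$ or $\mathrm{GU}_n(-q)$, see [Gre55], [LS77] and [Kaw85].

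For the actual groups, polynomial formulas for tensor product multiplicities go back to Hiss and Lübeck [HL04] and to Hausel, Letellier and Rodriguez-Villegas [HLR11].

**Theorem 6.1.** *For every $n$ and every integer $q$ with $|q|\geqslant2$, the functions (6.1) are orthonormal and their $\mathbb Z$-span is a ring. For given $n$ it is a fusion ring for all but finitely many $q$. If $n\leqslant3$ it is a fusion ring for every $q$.*

*Proof.* Take three pairs $(a_i,\varphi_i)$. Let $\Omega$ be the disjoint union of three copies of $\{1,\dots,n\}$, and regard $a=(a_1,a_2,a_3)$ as a function on $\Omega$. A partition of $\Omega$ is *balanced* if each block meets the three copies in sets of equal size. It is *null* if, in addition, $a$ sums to zero on each block. Put $W_a=\prod_iW_{a_i}$, $C=\prod_iC_{a_i}$ and $\Gamma=\langle C\rangle$. Each element of $\Gamma$ multiplies $a$ by a power of $q$, so $\Gamma$ permutes the null partitions.

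For $v\in\mathfrak S_k^3$ let
$$u_k(v;t)=\sum_{\mu\vdash k}\frac{Q^\mu_{v_1}(t)Q^\mu_{v_2}(t)Q^\mu_{v_3}(t)}{a_\mu(t)}.$$
If $\sigma$ is a $w$-stable balanced partition, let $U_\sigma(w)$ be the product of the terms $u_k(w^d|_B;t^d)$ over the cycles of $w$ on the blocks. Here $d$ is the length of the cycle and $B$ is a block in it, of size $3k$.

Let $w\in C$. The inner product $\langle\prod_iR_{w_i}(a_i),1\rangle$ is $\eta^n$ times the sum of $\theta_a(x)U_{\sigma(x)}(w)|_{t=q}$ over those $x\in\prod_iT_{w_i}$ whose partition $\sigma(x)$ into fibres is balanced. The $x$ which are constant on the blocks of a $w$-stable partition $\sigma$ form a group $T_{\bar w}$, where $\bar w$ is the induced permutation of the blocks. This group has order $\eta^{|\sigma|}\det(q-\bar w)$, and the restriction of $\theta_a$ to it is given by the block sums of $a$.

By Möbius inversion the inner product is therefore the value at $t=q$ of
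$$\Psi(w)=\sum_{\sigma_0<\dots<\sigma_r}(-1)^r\eta^{n+|\sigma_r|}\,U_{\sigma_0}(w)\det(t-w\mid\mathbb Z^{\sigma_r}).\tag{6.2}$$
The sum is over chains of $w$-stable balanced partitions, each finer than the next, with $\sigma_r$ null. So $\langle\prod_i\chi_{a_i,\varphi_i},1\rangle=P(q)$, where $P$ is, up to sign, the average of $\tilde\varphi_1\tilde\varphi_2\tilde\varphi_3\Psi$ over $C$. For given $n$ there are only finitely many rational functions $P$.

The order of $a$ is prime to $q$. Choose $q'$ of sign $\eta$, with $|q'|$ prime and $q'\equiv q$ modulo the order of $a$. The pairs $(a_i,\varphi_i)$ label characters for $q'$ as well, and they give the same function $P$. Hence $P(q')$ is a non-negative integer for infinitely many such $q'$. It follows that $P\in\mathbb Q[t]$ and that $P(\eta t)\geqslant0$ for large $t$.

The set of functions (6.1) is closed under complex conjugation, and it contains $1$ because this is a polynomial identity for each type of class. Taking one factor equal to $1$, the same comparison proves orthonormality. So the numbers $P(q)$ are the structure constants.

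We claim that $P\in\mathbb Z[t]$. The Green polynomials are graded characters of $\mathfrak S_k$, and $a_\mu$ is a unit in $\mathbb Z((t))$. So $u_k$ is a virtual character of $\mathfrak S_k^3$ with coefficients in $\mathbb Z((t))$. Regard it as the supertrace on a graded super vector space. Then $U_\sigma$ is the supertrace on the tensor product of these spaces over the blocks of $\sigma$. Collecting the chains in (6.2) into $\Gamma$-orbits writes $\Psi$ as a sum of induced virtual characters of $\Gamma$ with coefficients in $\mathbb Z((t))$.

The average over $C$ of a virtual character of $\Gamma$ is a trace on the $W_a$-invariants, hence an algebraic integer. The coefficients of $P$ are rational, so the claim follows. This proves the first two statements.

Now let $n\leqslant3$. Summing first over $\sigma_0,\dots,\sigma_{r-1}$ gives
$$\Psi(w)=\sum_\sigma\eta^{n+|\sigma|}\prod h_k(w^d|_B;t^d),\qquad h_k(v;t)=(t-1)\sum_\tau\mu_v(\tau,\hat1)\,U_\tau(v).$$
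Here $\sigma$ runs over the $w$-stable null partitions and the product is over cycles of blocks. The function $\mu_v$ is the Möbius function of the $v$-stable balanced partitions $\tau$ of $3k$ points.

For $k=2$ the Green polynomials are $Q^{(1^2)}_v=1+\operatorname{sgn}(v)t$ and $Q^{(2)}_v=1$. For $k=3$ they are as follows.

| $\mu$ | $\rho=(1^3)$ | $\rho=(2,1)$ | $\rho=(3)$ | $a_\mu$ |
|---|---|---|---|---|
| $(1^3)$ | $(1+t)(1+t+t^2)$ | $1-t^3$ | $(1-t)(1-t^2)$ | $t^3(t-1)(t^2-1)(t^3-1)$ |
| $(2,1)$ | $1+2t$ | $1$ | $1-t$ | $t^3(t-1)^2$ |
| $(3)$ | $1$ | $1$ | $1$ | $t^2(t-1)$ |

Write $\operatorname{sgn}(v)=\prod_i\operatorname{sgn}(v_i)$ and let $\operatorname{fix}$ denote the number of fixed points. Substitution gives
$$h_1=1,\qquad h_2=\operatorname{sgn}(v),\qquad h_3=\operatorname{sgn}(v)\Big(t+\sum_i(\operatorname{fix}(v_i)-1)\Big).$$
Hence $P$ is constant, and so non-negative, unless $n=3$, the total sum of $a$ is zero and every $\varphi_i$ is the sign character. Assume this is the case.

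Let $A_i$ be the set of coordinates of $a_i$. Let $\mathcal T$ be the set of triples in $A_1\times A_2\times A_3$ with sum zero, so $|\mathcal T|\leqslant9$. Call a three-element subset of $\mathcal T$ a *matching* if its coordinates reproduce each $a_i$ with multiplicities. Each triple lies in at most two matchings, and two triples lie in at most one. Averaging over $C$ gives
$$P(q)=|q|+\eta\,\kappa+R+\eta\,D.$$
Here $\kappa+3$ is the total number of $q$-fixed points in the sets $A_i$, so $-3\leqslant\kappa\leqslant6$. The number $R$ counts the $q$-fixed points of $\mathcal T$, and $D$ is the sum of the signs of $q$ on the $q$-stable matchings. (A null partition into three blocks with a repeated triple contributes nothing, as its stabiliser in $W_a$ contains an odd element.)

If $q$ acts trivially on every $A_i$ then $0\leqslant3D\leqslant2R$, so $P(q)\geqslant|q|-6$. Otherwise $D=D_3-D_2$, where $D_j$ counts the matchings on which $q$ has order $j$. We have $D_2\leqslant\min(4,2R)$ and $D_3\leqslant3$. Moreover $D_3>0$ forces $q$ to act on some $A_i$ as a $3$-cycle, whence $\kappa\leqslant3$. For both signs of $q$ we again obtain $P(q)\geqslant|q|-6$. If $|q|\leqslant5$ then $|q|$ is a prime power and there is nothing to prove. ∎

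We close by stating what has not been proved.

- Apart from the case $n\leqslant3$ of Theorem 6.1, we have not shown that the finite sets of possible exceptions to positivity are empty.
- Outside $\mathrm{GL}_n$ and $\mathrm{GU}_n$ we say nothing about integers with a factor in common with $|W|$. We do not treat the Suzuki and Ree groups.
- When no generic table is known, we have not shown that $\mathcal R_q$ is independent of the auxiliary prime $p$, nor that it is the character ring of $\mathbb G(q)$ when $q$ is a prime power. Theorems 4.1 and 5.2 hold for every choice of $p$ permitted in Section 4.

## References

[BM11] C. Bonnafé and J. Michel, *Computational proof of the Mackey formula for $q>2$*, J. Algebra **327** (2011), 506–526.

[BMO12] C. Broto, J. M. Møller and B. Oliver, *Equivalences between fusion systems of finite groups of Lie type*, J. Amer. Math. Soc. **25** (2012), 1–20.

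[DLM03] F. Digne, G. I. Lehrer and J. Michel, *The space of unipotently supported class functions on a finite reductive group*, J. Algebra **260** (2003), 111–137.

[DM91] F. Digne and J. Michel, *Representations of finite groups of Lie type*, Cambridge University Press, 1991.

[ENO11] P. Etingof, D. Nikshych and V. Ostrik, *Weakly group-theoretical and solvable fusion categories*, Adv. Math. **226** (2011), 176–205.

[Gec99] M. Geck, *Character sheaves and generalized Gelfand–Graev characters*, Proc. London Math. Soc. (3) **78** (1999), 139–166.

[GH91] M. Geck and G. Hiss, *Basic sets of Brauer characters of finite groups of Lie type*, J. Reine Angew. Math. **418** (1991), 173–188.

[GM20] M. Geck and G. Malle, *The character theory of finite groups of Lie type: a guided tour*, Cambridge University Press, 2020.

[Glu93] D. Gluck, *Character value estimates for non-semisimple elements*, J. Algebra **155** (1993), 221–237.

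[GLS98] D. Gorenstein, R. Lyons and R. Solomon, *The classification of the finite simple groups, Number 3*, American Mathematical Society, 1998.

[Gre55] J. A. Green, *The characters of the finite general linear groups*, Trans. Amer. Math. Soc. **80** (1955), 402–447.

[HLR11] T. Hausel, E. Letellier and F. Rodriguez-Villegas, *Arithmetic harmonic analysis on character and quiver varieties*, Duke Math. J. **160** (2011), 323–400.

[HL04] G. Hiss and F. Lübeck, *Some observations on products of characters of finite classical groups*, Finite groups 2003, de Gruyter, 2004, pp. 195–207.

[Isa76] I. M. Isaacs, *Character theory of finite groups*, Academic Press, 1976.

[Kaw85] N. Kawanaka, *Generalized Gelfand–Graev representations and Ennola duality*, Adv. Stud. Pure Math. **6** (1985), 175–206.

[LPR23] Z. Liu, S. Palcoux and Y. Ren, *Interpolated family of non-isomorphic simple integral fusion rings*, Internat. J. Math. **34** (2023).

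[Lus86] G. Lusztig, *Character sheaves V*, Adv. Math. **61** (1986), 103–155.

[Lus90] G. Lusztig, *Green functions and character sheaves*, Ann. of Math. (2) **131** (1990), 355–408.

[Lus92] G. Lusztig, *A unipotent support for irreducible representations*, Adv. Math. **94** (1992), 139–179.

[LS77] G. Lusztig and B. Srinivasan, *The characters of the finite unitary groups*, J. Algebra **49** (1977), 167–171.

[Mac95] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford University Press, 1995.

[Sch26] A. Schopieray, *On modular data of Lie type*, arXiv:2612.51131.

[Tay13] J. Taylor, *On unipotent supports of reductive groups with a disconnected centre*, J. Algebra **391** (2013), 41–61.
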